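# Curvature equations on a torus and Painlevé VI: a proof without isomonodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kuo and Lin characterized the points $p$ for which a curvature equation on a torus, with sources at the half-periods and at $\pm p$, has an even solution. Their criterion is stated in terms of Okamoto transforms of Hitchin's solution of Painlevé VI. We give an elementary proof for all multiplicities. The developing map is $\phi(z)/\phi(-z)$, where $\phi$ is obtained from Hermite's function by repeated differentiation. One partial fraction expansion identifies this differentiation with Okamoto's transformation.

## 1. The theorem

Let $\tau\in\mathbb H$, $\Lambda=\mathbb Z+\mathbb Z\tau$, $E_\tau=\mathbb C/\Lambda$ and $(h_0,h_1,h_2,h_3)=(0,\frac12,\frac\tau2,\frac{1+\tau}2)$. We use the Weierstrass functions $\wp,\zeta,\sigma$, the values $e_k=\wp(h_k)$ for $k=1,2,3$, and the quasi-periods $\eta_1,\eta_2$, with $\tau\eta_1-\eta_2=2\pi i$. For $\mathbf n\in\mathbb Z_{\ge0}^4$ and $p\in E_\tau\setminus E_\tau[2]$, consider

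$$\Delta u+e^u=8\pi\sum_{k=0}^3n_k\delta_{h_k}+4\pi(\delta_p+\delta_{-p})\quad\text{on }E_\tau. \tag{1}$$

As usual, a solution is smooth away from the sources and equals $2\ell\log|z-z_0|+O(1)$ near a source $4\pi\ell\delta_{z_0}$.

For $(r,s)\in\mathbb R^2\setminus\frac12\mathbb Z^2$ put
$$a=r+s\tau,\qquad Z=\zeta(a)-r\eta_1-s\eta_2 .$$
Note that $a\notin\frac12\Lambda$ for every $\tau$. Hitchin's solution [8] of Painlevé VI is $\wp(p^{\mathbf 0}_{r,s})=\wp(a)+\wp'(a)/(2Z)$. Let $p^{\mathbf n}_{r,s}(\tau)$ be its Okamoto transform with exponents $n_k+\frac12$, as recalled in §2, and let
$$\Omega^{\mathbf n}_\tau=\{\pm p^{\mathbf n}_{r,s}(\tau):(r,s)\in\mathbb R^2\setminus\tfrac12\mathbb Z^2\}.$$

**Theorem** (Chen–Kuo–Lin [1]). *Equation (1) has an even solution if and only if $p\in\Omega^{\mathbf n}_\tau$. For $\mathbf n=\mathbf 0$, it has a solution if and only if $p\in\Omega^{\mathbf 0}_\tau$.*

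**Previous work.** The proof in [1] is the only one I know for general $\mathbf n$. It reduces (1) to the unitarity of the monodromy of a generalized Lamé equation, and then invokes three earlier papers:

- the monodromy theory of that equation [3];
- the equivalence of its isomonodromic deformations with Painlevé VI [2];
- the theorem that the solution with monodromy data $(r,s)$ is exactly $p^{\mathbf n}_{r,s}$ [4, Theorem 5.3].

The case $\mathbf n=\mathbf 0$ has since been studied further in [6, 7].

**What is new.** The proof below needs none of these three results. It uses no isomonodromic deformation and no Riemann–Hilbert correspondence. Its inputs are Liouville's local formula, standard elliptic function theory, and the classical facts in §2 that define $p^{\mathbf n}_{r,s}$. It also produces every even solution explicitly, by formulas (8), (9) and (10).

**Borrowed ideas.** Elliptic functions of the second kind were applied to these Painlevé equations by Takemura [13], following Hermite. Okamoto's transformation is known to be realized by an Euler integral transform [11, 14]. For Heun's equation, the case of integer order is a Darboux–Crum transformation [15]. The normalization of developing maps is modelled on [9, 10]. The simplification here is that integer orders suffice, and that their effect can be read off from three residues.

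## 2. The definition of $p^{\mathbf n}_{r,s}$

For $\theta=(\theta_0,\dots,\theta_3)$ put $\rho=\frac12(1-\sum_{k=0}^3\theta_k)$. Painlevé VI with parameters $\frac12(\theta_0^2,-\theta_1^2,\theta_2^2,1-\theta_3^2)$ is equivalent to the system $d\lambda/dt=K_\mu$, $d\mu/dt=-K_\lambda$, where

$$\begin{aligned}t(t-1)K={}&\lambda(\lambda-1)(\lambda-t)\mu^2+\rho(\rho+\theta_0)(\lambda-t)\\&-\big[\theta_1(\lambda-1)(\lambda-t)+\theta_2\lambda(\lambda-t)+(\theta_3-1)\lambda(\lambda-1)\big]\mu .\end{aligned}$$

With $b=e_2-e_1$, we use the variables $(\tau,q,m)$ given by
$$t=(e_3-e_1)/b,\qquad \lambda=(q-e_1)/b,\qquad \mu=bm.$$

Okamoto's transformations [12] (see also [4, §5] and [5, §4]) are as follows.

- $S_0$ changes the sign of $\theta_0$ and fixes $(q,m)$.
- $S_k$, for $k=1,2,3$, changes the sign of $\theta_k$ and sends $(q,m)$ to $\big(q,\;m-\frac{\theta_k}{q-e_k}\big)$.
- $T$ adds $\rho$ to each $\theta_k$, so that $\rho$ becomes $-\rho$, and sends $(q,m)$ to $\big(q+\frac\rho m,\;m\big)$.

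They map solutions to solutions and define a birational action of the affine Weyl group of type $D_4$. Substitution in Hamilton's equations shows that, for any solution,

$$q\equiv e_k\ \Rightarrow\ \theta_k=0,\qquad\quad m\equiv0\ \Rightarrow\ \rho(\rho+\theta_0)=0. \tag{2}$$

Put $\theta^{\mathbf n}=(n_k+\frac12)_{k=0}^3$. Apply to Hitchin's solution a word in these transformations that takes $\theta^{\mathbf 0}$ to $\theta^{\mathbf n}$. By definition, $\wp(p^{\mathbf n}_{r,s}(\tau))$ is the resulting meromorphic function $q(\tau)$. The word does not matter: $\theta^{\mathbf 0}=T(0)$, and the stabilizer of the alcove vertex $\theta=0$ is generated by the $S_k$, which act trivially there.

**The momentum of Hitchin's solution.** At $\theta=0$ the elliptic form of Painlevé VI is $p''(\tau)=0$, which has Picard's solution $q=\wp(a)$. We recall how to compute its momentum. Put $X=(\wp(z)-e_1)/b$. By Legendre's relation,
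$$U=X_\tau-\frac{\zeta(z)-\eta_1z}{2\pi i}X_z$$
is even and elliptic. Its only pole is at $0$, where $U\sim bX^2/(\pi i)$. At $h_1,h_2,h_3$ it equals $0,0,dt/d\tau$. Hence $U=bX(X-1)/(\pi i)$ and $dt/d\tau=bt(t-1)/(\pi i)$. For $\lambda=X(r+s\tau,\tau)$ this gives
$$t(t-1)\frac{d\lambda}{dt}=\lambda(\lambda-1)+\frac{Z\wp'(a)}{2b^2}.$$
Comparison with $d\lambda/dt=K_\mu$ yields $m=Z/\wp'(a)$, which is not identically zero by (2). Applying $T$, with $\rho=\frac12$, gives Hitchin's solution:

$$\theta=\theta^{\mathbf 0},\qquad q=\wp(a)+\frac{\wp'(a)}{2Z},\qquad m=\frac Z{\wp'(a)}. \tag{3}$$

We now choose a convenient word.

**Lemma 1.** *Every $\theta\in(\mathbb Z+\frac12)^4$ is reached from $\theta^{\mathbf 0}$ by a word in which $T$ is applied only when $\rho$ is a positive integer.*

*Proof.* Induct on the integer $|\theta|^2=\sum\theta_k^2$. If all $\theta_k=\pm\frac12$, sign changes suffice. Otherwise make all $\theta_k$ positive and, if their sum is even, change the sign of a smallest one. The sum is now odd and at least $2$, so $\rho$ is a negative integer. Then $\theta'=T\theta$ lies in $(\mathbb Z+\frac12)^4$ and satisfies $T\theta'=\theta$, $\rho'=-\rho>0$ and $|\theta'|^2=|\theta|^2+2\rho<|\theta|^2$. ∎

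## 3. A linear problem

Fix $\tau$, a parameter $\theta\in(\mathbb Z+\frac12)^4$ and a character $\chi:\Lambda\to\mathbb C^\times$. Put $\epsilon_0=1$ and $\epsilon_1=\epsilon_2=\epsilon_3=0$.

Let $V_\theta(\chi)$ be the space of meromorphic functions $\phi$ on $\mathbb C$, holomorphic off $\frac12\Lambda$, such that $\phi(z+\omega)=\chi(\omega)\phi(z)$ for $\omega\in\Lambda$ and

$$\phi(h_k+w)=w^{\frac12-\theta_k-\epsilon_k}A_k(w^2)+w^{\frac12+\theta_k-\epsilon_k}B_k(w^2),\qquad k=0,\dots,3, \tag{4}$$

with $A_k,B_k$ holomorphic at $0$. This space does not depend on the signs of the $\theta_k$. Write
$$\phi^*(z)=\phi(-z),\qquad W=W_\phi=\phi'\phi^*-\phi\,(\phi^*)'.$$

**Lemma 2.** *Let $0\ne\phi\in V_\theta(\chi)$.*

*(a) $W=\alpha\wp-\beta$ for some constants $\alpha,\beta$. The number $\alpha$ (for $k=0$), or $\alpha e_k-\beta$ (for $k\geq1$), vanishes exactly when $A_k(0)B_k(0)=0$.*

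*(b) $W\not\equiv0$ if and only if $\chi^2\ne1$. In that case $V_\theta(\chi)=\mathbb C\phi$.*

*Proof.* The two summands $\phi_1,\phi_2$ in (4) have opposite parity in $w$. Therefore
$$\phi^*(h_k+w)=\chi(2h_k)^{-1}\phi(h_k-w)=\kappa_k(\phi_1-\phi_2),$$
where $\kappa_k\neq0$ does not depend on $\phi$. In particular $\phi^*\in V_\theta(\chi^{-1})$. The function $W$ is even and elliptic, and near $h_k$
$$W=2\kappa_k(\phi_1\phi_2'-\phi_1'\phi_2)=w^{-2\epsilon_k}\big(4\kappa_k\theta_kA_k(0)B_k(0)+O(w^2)\big).$$
This proves (a).

For any $\psi\in V_\theta(\chi)$ we likewise get
$$\phi\psi^*-\psi\phi^*=2\kappa_k(\phi_2\psi_1-\phi_1\psi_2)=O(w^{1-2\epsilon_k}).$$
An odd elliptic function with at most one simple pole is zero, so $\phi\psi^*=\psi\phi^*$.

If $\chi^2=1$, we may take $\psi=\phi^*$, which gives $\phi^*=\pm\phi$ and $W\equiv0$. If $\chi^2\ne1$, then $\phi/\phi^*$ has multiplier $\chi^2$ and is nonconstant, so $W\not\equiv0$. Moreover $\psi/\phi$ is even and elliptic, so it equals $Q(\wp)$ with $Q$ rational. Then $W_\psi=Q(\wp)^2W_\phi$. By (a), $Q^2$ has degree at most one, so $Q$ is constant. ∎

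For $\chi^2\neq1$ and $\phi\ne0$, define
$$q(\phi)=\beta/\alpha\in\mathbb C\cup\{\infty\}.$$
Call $\phi$ *regular* if $q(\phi)\notin\{e_1,e_2,e_3,\infty\}$. Equivalently, all $A_k(0)$ and $B_k(0)$ are nonzero.

## 4. Okamoto's transformation is differentiation

In this section $\chi^2\ne1$ and $0\neq\phi\in V_\theta(\chi)$. Put $x=\wp(z)$, and let a dot denote $d/dx=\wp'(z)^{-1}d/dz$.

For $k=1,2,3$ let $g_k=\sqrt{\wp-e_k}$, with $g_k\sim1/z$ at $0$. These are odd meromorphic functions on $\mathbb C$ with multipliers $\pm1$, and $g_1g_2g_3=-\wp'/2$. Sums and products below run over $1,2,3$.

In terms of $Y=\phi\prod g_k^{\theta_k-1/2}$, condition (4) reads

$$Y\in\mathcal O+(x-e_k)^{\theta_k}\mathcal O\ \text{ at }e_k,\qquad Y\in x^{-\rho}\mathcal O+x^{-\rho-\theta_0}\mathcal O\ \text{ at }\infty. \tag{5}$$

Here $\mathcal O$ denotes the holomorphic germs at the given point of the $x$-sphere. As in Lemma 2, the two summands at each point span the same space as $Y,Y^*$.

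The Wronskian $D=\dot YY^*-Y\dot Y^*$ is a nonzero constant times $W\prod(x-e_k)^{\theta_k-1}$, where $W=\alpha x-\beta$. Hence $Y$, $Y^*$ and the summands in (5) all satisfy

$$W\ddot y+\Big(W\sum\frac{1-\theta_k}{x-e_k}-\alpha\Big)\dot y+Cy=0,\qquad C=\frac WD\,(\ddot Y\dot Y^*-\dot Y\ddot Y^*). \tag{6}$$

The function $C$ is even, elliptic and holomorphic off $\frac12\Lambda$. So it is rational in $x$, with finite poles only at the $e_k$.

If $\phi$ is regular, define its *coordinates* to be $q=q(\phi)$ and $m=C(q)/\alpha$. By (6),

$$\dot Y=mY,\qquad \dot Y^*=mY^*\qquad\text{at }x=q. \tag{7}$$

These equations determine $m$, because $D$ has a simple zero at $q$ and so $Y,Y^*$ do not both vanish there.

**Lemma 3.** *Suppose that, for $k=1,2,3$, the holomorphic summand $Y_k$ of $Y$ at $e_k$ has $Y_k(e_k)\ne0$. (This holds if $\phi$ is regular.) Put*
$$H_k=(1-\theta_k)\frac{\dot Y_k(e_k)}{Y_k(e_k)},\qquad M=\sum H_k,\qquad L=\sum e_kH_k+\rho(\rho+\theta_0).$$
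*Then $\alpha L=\beta M$. If $\phi$ is regular, then $M=m$ and $L=qm$.*

*Proof.* If $\alpha\ne0$, Lemma 2(a) and (5) give a solution $x^{-\rho}(1+O(1/x))$ of (6). Substituting it and using $\theta_1+\theta_2+\theta_3=1-2\rho-\theta_0$, we find
$$C=\alpha\rho(\rho+\theta_0)\,x^{-1}+O(x^{-2}).$$
This also holds if $\alpha=0$, as one sees by substituting either summand at $\infty$. Substituting $Y_k$ gives the principal part of $C$ at $e_k$. Hence
$$C=-\sum\frac{(\alpha e_k-\beta)H_k}{x-e_k}.$$
Comparing coefficients of $x^{-1}$ gives $\alpha L=\beta M$. In the regular case, setting $x=q$ gives $C(q)=\alpha M$. ∎

**Lemma 4.** *Let $\phi\in V_\theta(\chi)$ be regular, with coordinates $(q,m)$.*

*(a) As an element of $V_{S_k\theta}(\chi)$, it has coordinates $S_k(q,m)$.*

*(b) If $\rho$ is a positive integer, then*

$$\tilde\phi=\prod g_k^{\theta_k+\rho+\frac12}\cdot\Big(\frac d{dx}\Big)^{\rho}\Big(\phi\prod g_k^{-\theta_k-\frac12}\Big) \tag{8}$$

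*is a nonzero element of $V_{T\theta}(\chi)$. This part does not require regularity.*

*(c) If moreover $m\neq0$ and $q+\rho/m\notin\{e_1,e_2,e_3\}$, then $\tilde\phi$ is regular, with coordinates $T(q,m)$.*

*Proof.* (a) Changing the sign of $\theta_0$ leaves $Y$ unchanged. Changing the sign of $\theta_k$, for $k\ge1$, multiplies $Y$ by $(x-e_k)^{-\theta_k}$. Now apply (7).

(b) In terms of $\Psi=\phi\prod g_k^{-\theta_k-1/2}=Y\prod(x-e_k)^{-\theta_k}$, condition (5) reads
$$\Psi\in(x-e_k)^{-\theta_k}\mathcal O+\mathcal O\ \text{ at }e_k,\qquad \Psi\in x^{\rho+\theta_0-1}\mathcal O+x^{\rho-1}\mathcal O\ \text{ at }\infty.$$
Differentiate $\rho$ times. At $e_k$ this replaces $\theta_k$ by $\theta_k+\rho$. At $\infty$ it kills the polynomial part of $x^{\rho-1}\mathcal O$, so the result lies in $x^{\theta_0-1}\mathcal O+x^{-\rho-1}\mathcal O$. These are exactly the conditions for $T\theta$.

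The multiplier of $\tilde\phi$ is $\chi$ because $g_1g_2g_3$ is elliptic. If $\tilde\phi$ were zero, $\Psi$ would be a polynomial in $\wp$, forcing $\chi^2=1$.

(c) The first summand of $\Psi$ at $e_k$ is a nonzero multiple of
$$(x-e_k)^{-\theta_k}\Big(1+\frac{c_k}{1-\theta_k}(x-e_k)+\cdots\Big)$$
for some $c_k$. Its derivative is a nonzero multiple of an expression of the same form, with $\theta_k+1$ in place of $\theta_k$ and *the same* $c_k$. So Lemma 3 applies to $\tilde\phi$ as well as to $\phi$, and
$$H_k=c_k+\sum_{j\ne k}\frac{(1-\theta_k)\theta_j}{e_k-e_j},\qquad \tilde H_k-H_k=\rho\sum_{j\ne k}\frac{1-\rho-\theta_j-\theta_k}{e_k-e_j}.$$
The last numerators are symmetric in $j,k$. Hence $\tilde M=M=m$, and
$$\sum e_k(\tilde H_k-H_k)=\rho\sum_{j<k}(1-\rho-\theta_j-\theta_k)=\rho(1+\rho+2\theta_0).$$
The term $\rho(\rho+\theta_0)$ in $L$ becomes $-\rho\theta_0$, so it decreases by $\rho(\rho+2\theta_0)$. Thus $\tilde L=L+\rho=qm+\rho$.

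Lemma 3 now gives $\tilde\alpha(qm+\rho)=\tilde\beta m$. Since $m\ne0$ and $(\tilde\alpha,\tilde\beta)\neq(0,0)$, we get $q(\tilde\phi)=q+\rho/m$. So $\tilde\phi$ is regular, and $\tilde m=\tilde M=m$. ∎

Define $\chi_{r,s}(1)=e^{-2\pi is}$ and $\chi_{r,s}(\tau)=e^{2\pi ir}$. As $(r,s)$ runs over $\mathbb R^2\setminus\frac12\mathbb Z^2$, these are exactly the unitary characters with $\chi^2\neq1$.

**Proposition 5.** *For every $\tau$, $\mathbf n$ and $(r,s)\in\mathbb R^2\setminus\frac12\mathbb Z^2$, the space $V_{\theta^{\mathbf n}}(\chi_{r,s})$ is spanned by one nonzero function $\phi$, and $q(\phi)=\wp(p^{\mathbf n}_{r,s}(\tau))$.*

*Proof.* For $\theta^{\mathbf 0}$, condition (4) just allows a simple pole at $0$ and no other pole. So $V_{\theta^{\mathbf 0}}(\chi_{r,s})$ contains Hermite's function

$$\Phi(z)=e^{(r\eta_1+s\eta_2)z}\,\frac{\sigma(z-a)}{\sigma(z)}. \tag{9}$$

The addition formulas give
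$$\Phi\Phi^*=-\sigma(a)^2(x-\wp(a)),\qquad \frac{\Phi'}{\Phi}=\frac{\wp'(z)+\wp'(a)}{2(x-\wp(a))}-Z.$$
Therefore $W_\Phi=\sigma(a)^2\big(2Z(x-\wp(a))-\wp'(a)\big)$, and $q(\Phi)=\wp(a)+\wp'(a)/(2Z)$. Here $Y=\Phi$, so when $\Phi$ is regular, (7) gives $m=1/(2(q-\wp(a)))=Z/\wp'(a)$. Thus the coordinates of $\Phi$ are Hitchin's solution (3).

Follow a word from Lemma 1, applying (8) at each letter $T$. For every $\tau$ this produces a nonzero $\phi\in V_{\theta^{\mathbf n}}(\chi_{r,s})$, which spans that space by Lemma 2.

Apply the same word to the solution (3). By (2), for $\tau$ outside a discrete set, at every stage $q$ and $m$ are finite and $q\ne e_1,e_2,e_3$, and $m\neq0$ whenever $T$ is applied. For these $\tau$, Lemma 4 gives $q(\phi)=\wp(p^{\mathbf n}_{r,s}(\tau))$.

Finally, (8) and (9) show that $\alpha,\beta$ are holomorphic in $\tau$. They have no common zero, by Lemma 2(b). So both sides are continuous maps $\mathbb H\to\mathbb C\cup\{\infty\}$, and they agree everywhere. ∎

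## 5. Proof of the Theorem

### Sufficiency

Let $p=\pm p^{\mathbf n}_{r,s}(\tau)\notin E_\tau[2]$, and take $\phi$ from Proposition 5. It is regular, and $W=\alpha(\wp-\wp(p))$. With $f=\phi/\phi^*$, put

$$u=\log\frac{8|f'|^2}{(1+|f|^2)^2}=\log\frac{8|W|^2}{(|\phi|^2+|\phi^*|^2)^2}. \tag{10}$$

This function is even, and it is periodic because $|\chi_{r,s}|=1$.

The zeros $\pm p$ of $W$ are simple, so $\phi$ and $\phi^*$ have no common zero off $\frac12\Lambda$. Hence $u$ is smooth away from $\pm p$ and the $h_k$, where it solves $\Delta u+e^u=0$ by Liouville's formula. Near $\pm p$ we have $u=2\log|z\mp p|+O(1)$.

Near $h_k$, regularity gives $|W|\asymp|w|^{-2\epsilon_k}$ and $|\phi|\asymp|\phi^*|\asymp|w|^{-n_k-\epsilon_k}$. So $u=4n_k\log|w|+O(1)$ there, and $u$ solves (1).

### Necessity

Let $u$ solve (1), and suppose that $u$ is even or that $\mathbf n=\mathbf 0$.

**Step 1: the developing map.** By Liouville's theorem (see [9]), away from the sources we can write locally $e^u=8|f'|^2/(1+|f|^2)^2$. Here $f$ is meromorphic and unique up to a rotation of the Riemann sphere.

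As is standard, $f$ extends across a source $4\pi\ell\delta_{z_0}$. Indeed $e^u$ is bounded, so $f$ has a limit at $z_0$, which we rotate to $0$. The local monodromy is a rotation fixing $0$. Thus $f=(z-z_0)^cg$ with $c>0$ and $g$ holomorphic and nonzero at $z_0$. The behaviour of $u$ forces $c=\ell+1$.

So $f$ is meromorphic on $\mathbb C$. Modulo $\Lambda$, its local degree is $2n_k+1$ at $h_k$, $2$ at $\pm p$, and $1$ elsewhere. For $\omega\in\Lambda$, the function $f(z+\omega)$ is a rotation of $f(z)$.

Also $f(-z)$ is a Möbius transform of $f(z)$. If $u$ is even, it is a rotation of $f(z)$. If $\mathbf n=\mathbf 0$, the Schwarzian derivative of $f$ is elliptic with poles only at $\pm p$. These are double poles with leading coefficient $-\frac32$ and opposite residues. So the Schwarzian is even, which gives the claim.

**Step 2: normalization.** Let $\Gamma$ be the group of maps $z\mapsto\pm z+\omega$, $\omega\in\Lambda$. By Step 1, $f\circ\gamma=R(\gamma)\circ f$ for a homomorphism $R:\Gamma\to PSL_2(\mathbb C)$. For each reflection $\iota(z)=\omega-z$, the map $R(\iota)$ has order exactly two, because $f$ has odd local degree at $\omega/2$.

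We claim that, after a Möbius change of $f$,

$$f(-z)=1/f(z),\qquad f(z+\omega)=\nu(\omega)f(z),\qquad|\nu(\omega)|=1. \tag{11}$$

If $R(\Lambda)$ is trivial, conjugate the involution $R(z\mapsto-z)$ to $v\mapsto1/v$.

Otherwise take a rotation $P\ne1$ in $R(\Lambda)$, and rotate its fixed points to $0,\infty$. Each $R(\iota)$ conjugates $P$ to $P^{-1}$, so it preserves $\{0,\infty\}$. If it fixed both points, the involutions $R(\iota)$ and $PR(\iota)$ would both be $v\mapsto-v$, forcing $P=1$. So every $R(\iota)$ swaps $0$ and $\infty$, and $R(\Lambda)$ consists of rotations fixing both. Rescaling $f$ gives (11).

If $u$ is even, all these changes can be made by rotations, so $f$ is still a developing map of $u$.

**Step 3: factorization.** By (11), $f(h_k)^2=\nu(2h_k)$, so $f(h_k)\ne0,\infty$. Put
$$F=(\wp-\wp(p))\,\frac{f^2}{f'}.$$
By the list of local degrees, $F$ has order $-2(n_k+\epsilon_k)$ at $h_k$, order $2j$ at a zero of $f$ of order $j$, and order $0$ elsewhere. Hence $F=\phi^2$, where $\phi$ is meromorphic on $\mathbb C$ and holomorphic off $\frac12\Lambda$.

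By (11), $F$ has multiplier $\nu$ and $F^*=F/f^2$. So $\phi$ has a unitary multiplier $\chi$, and
$$\phi/\phi^*=\pm f,\qquad W_\phi=\pm f'F^*=\pm(\wp-\wp(p)).$$

It remains to check (4). The function $G(w)=w^{n_k+\epsilon_k}\phi(h_k+w)$ is holomorphic and nonzero at $0$. The quotient $G(w)/G(-w)$ is a constant multiple of $f(h_k+w)$, so it equals $1+O(w^{2n_k+1})$. Thus the odd part of $G$ is $O(w^{2n_k+1})$, which is (4) for $\theta=\theta^{\mathbf n}$.

So $\phi\in V_{\theta^{\mathbf n}}(\chi)$. Since $W_\phi\not\equiv0$, Lemma 2(b) gives $\chi^2\ne1$. Hence $\chi=\chi_{r,s}$ for some $(r,s)\in\mathbb R^2\setminus\frac12\mathbb Z^2$. By Proposition 5,
$$\wp(p)=q(\phi)=\wp(p^{\mathbf n}_{r,s}(\tau)),$$
that is, $p\in\Omega^{\mathbf n}_\tau$. ∎

The proof also shows that every even solution is given by (10), with $\phi$ obtained from (9) by the steps (8). For example, for $\mathbf n=(1,0,0,0)$ one applies $S_1,S_2,S_3$ and then $T$ with $\rho=1$. Formula (8) gives $\phi=-\frac12\Phi'$, so the developing map is $\Phi'(z)/\Phi'(-z)$.
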